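# A short proof that Patterson–Sullivan and Wigner distributions are asymptotic, in any rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Hilgert and Schröder proved that, on a compact locally symmetric space of noncompact type, normalized Patterson–Sullivan distributions and Wigner distributions have the same high-frequency limits in regular spectral directions. We give a short proof. Both are obtained by testing one uniformly bounded distribution, against two functions that agree on a submanifold. One integration by parts compares the two values. The proof gives an $O(h)$ error and removes a hypothesis on the rate of convergence of the spectral parameters.

## 1. Statement

### Setting

Let $X=G/K$ be a symmetric space of noncompact type with origin $o$, where $G$ is connected semisimple with finite centre. Let $\Gamma\subset G$ be discrete, cocompact and torsion free, and put $X_\Gamma=\Gamma\backslash X$. We identify functions on quotients by $\Gamma$ with their lifts.

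Fix an Iwasawa decomposition $G=KAN$ and define $H(g)\in\mathfrak a$ by $g\in Ke^{H(g)}N$. Let $\Theta$ be the Cartan involution and $\langle\,,\rangle$ the Killing form. Let $\Sigma^+$ be the positive roots, $m_\alpha$ their multiplicities, $\rho=\frac12\sum m_\alpha\alpha$, and $\mathfrak a_+^*$ the open positive chamber. Let $M$ be the centralizer of $A$ in $K$, and let $w_0\in K$ represent the longest Weyl element. Put
$$B=K/M=G/MAN,\qquad b_+=M,\qquad b_-=w_0M,\qquad D=\dim N=\dim B.$$
The horocycle bracket and the plane waves are
$$\beta(go,kM)=-H(g^{-1}k),\qquad e_\lambda(x,b)=e^{(i\lambda+\rho)\beta(x,b)}\quad(\lambda\in\mathfrak a^*).$$
Directly from the Iwasawa decomposition, for $n\in N$ and $t\in A$,
$$\beta(gx,gb)=\beta(x,b)+\beta(go,gb),\qquad \beta(nto,b_+)=\log t. \tag{1}$$

We use five standard facts. For the first four see [He1, He2], and for the last see [BS, Theorem 12.2].

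**(F1)** The map $(t,n)\mapsto tno$ is a diffeomorphism $A\times N\to X$. For Haar measures $dt$ and $dn$, the measure $dx=dt\,dn$ is $G$-invariant. As in [HHS], we use this measure on $X$ and $X_\Gamma$. We give $K$ and $B$ mass one and put $dg=dx\,dk$.

**(F2)** The map $gMA\mapsto(gb_+,gb_-)$ is a diffeomorphism of $G/MA$ onto an open set $B^{(2)}\subset B^2$.

**(F3)** Embed $\mathfrak a^*$ in $T_o^*X$ by extending by zero on $\mathfrak a^\perp$. The polar coordinate map $(gM,\nu)\mapsto\Phi_\nu(gM):=g\cdot\nu$ is a diffeomorphism of $G/M\times\mathfrak a^*_+$ onto an open subset of $T^*X$.

**(F4)** For $\lambda\in\mathfrak a^*$, the formula $\pi_\lambda(g)u(b)=e_\lambda(go,b)\,u(g^{-1}b)$ defines a unitary representation of $G$ on $L^2(B)$.

**(F5)** For $\lambda\in\mathfrak a^*$, the Poisson transform, which sends $T\in\mathcal D'(B)$ to $x\mapsto T(e_\lambda(x,\cdot))$, is injective. Its image contains every bounded joint eigenfunction of the invariant differential operators with spectral parameter $i\lambda$.

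Facts (F2) and (F5) are already needed to define the Patterson–Sullivan distributions.

### The two distributions

Let $h>0$ and $\nu,\nu'\in\mathfrak a_+^*$. Let $\varphi,\varphi'\in L^2(X_\Gamma)$ be joint eigenfunctions of norm one with spectral parameters $i\nu/h$ and $i\nu'/h$. Put
$$\lambda=\nu/h,\qquad\lambda'=-w_0\nu'/h,\qquad E(x,b,b')=e_\lambda(x,b)\,e_{\lambda'}(x,b').$$
Spectral parameters are defined modulo the Weyl group, so $\overline{\varphi'}$ has parameter $i\lambda'$. By (F5) there are unique $T,T'\in\mathcal D'(B)$ with
$$\varphi(x)=T(e_\lambda(x,\cdot)),\qquad\overline{\varphi'(x)}=T'(e_{\lambda'}(x,\cdot)).$$

The weighted Radon transform of $f\in C_c^\infty(G/M)$ is
$$\mathcal Rf(gb_+,gb_-)=\int_A f(gtM)\,E(gto,gb_+,gb_-)\,dt,$$
extended by zero from $B^{(2)}$ to $B^2$. The weight is the one in [HHS], because $\beta(go,gb_+)=H(g)$ and $\beta(go,gb_-)=H(gw_0)$.

Fix $\chi\in C_c^\infty(X)$ with $\sum_{\gamma\in\Gamma}\chi(\gamma x)=1$, and regard it also as a function on $G/M$. The **Patterson–Sullivan distribution** is
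$$PS(f)=(T\otimes T')\big(\mathcal R(\chi f)\big),\qquad f\in C^\infty(\Gamma\backslash G/M).$$
Any other such cutoff on $G/M$ gives the same value, because $(T\otimes T')\circ\mathcal R$ is $\Gamma$-invariant. Indeed, by (1) the map $\mathcal R$ intertwines left translation with $\pi_\lambda\otimes\pi_{\lambda'}$, and by uniqueness $T$ and $T'$ are invariant under $\pi_\lambda(\Gamma)$ and $\pi_{\lambda'}(\Gamma)$.

The **Wigner distribution** is
$$W(a)=(\operatorname{Op}_h(a)\varphi\mid\varphi')_{L^2(X_\Gamma)},\qquad a\in C_c^\infty(T^*X_\Gamma).$$
The quantization is that of [HHS]:
$$\operatorname{Op}_h(a)u(x)=(2\pi h)^{-\dim X}\int_{T_x^*X}\int_{T_xX}e^{-i\eta(v)/h}\chi_0(x,v)\,a(x,\eta)\,u(\exp_xv)\,dv\,d\eta. \tag{2}$$
Here $\chi_0\in C^\infty(TX_\Gamma)$ equals $1$ near the zero section, and $|v|$ is bounded on its support.

Give $\mathfrak n$ the norm $|Y|^2=-\langle Y,\Theta Y\rangle$, and define $C_N$ by $dn=C_N\,dY$ for $n=\exp Y$. The normalizing factor of [HHS] is
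$$\kappa(w_0\nu')=C_N\,e^{-i\pi D/4}\prod_{\alpha\in\Sigma^+}\langle\nu',\alpha\rangle^{-m_\alpha/2}.$$
To put it in this form we used that $-w_0$ permutes $\Sigma^+$ and preserves multiplicities.

### Results

**Theorem A** ([HHS, Theorem 7.4], without its rate hypothesis). *Let $h\to0$ along a sequence. Let $\varphi_h,\varphi'_h$ be normalized joint eigenfunctions with parameters $i\nu_h/h$ and $i\nu_h'/h$, where $\nu_h\to\theta\in\mathfrak a_+^*$ and $\nu'_h\to\theta'\in\mathfrak a_+^*$. If their Wigner distributions $W_h$ converge to $\omega$ in $\mathcal D'(T^*X_\Gamma)$, then*
$$\omega=\kappa(w_0\theta')\lim_{h\to0}(2\pi h)^{D/2}\,(\Phi_\theta)_*PS_h\qquad\text{in }\mathcal D'(T^*X_\Gamma).$$

The theorem in [HHS] also assumes $\nu_h=\theta+O(h)$ and $\nu_h'=\theta'+O(h)$.

We deduce Theorem A from a uniform estimate. A family of test functions is *bounded* if the supports lie in one compact set and each derivative is uniformly bounded.

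**Theorem B.** *Let $\Omega\subset\mathfrak a_+^*$ be compact. There is $h_0>0$ such that*
$$h^{D/2}PS(f)=O(1), \tag{3}$$
$$W(a)=\kappa(w_0\nu')\,(2\pi h)^{D/2}\,PS(a\circ\Phi_\nu)+O(h). \tag{4}$$
*These estimates are uniform in $0<h\le h_0$, in $\nu,\nu'\in\Omega$, in the eigenfunctions, and in $f$ and $a$ from bounded families.*

## 2. Previous work and what is new

Anantharaman and Zelditch introduced Patterson–Sullivan distributions and proved the asymptotic equivalence for compact hyperbolic surfaces [AZ1]. In [AZ2] they treated pairs of eigenfunctions whose spectral parameters stay at bounded distance, with error $O(h)$. Hilgert and Schröder treated rank one [HS]. Hansen, Hilgert and Schröder treated arbitrary rank [HHS], and theirs is the only proof in that generality known to me. Later work covers convex-cocompact surfaces [DP] and regular graphs [AP]. See [Hi, §6.5] for a survey.

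The proof in [HHS] writes $W(a)$, up to $O(h^\infty)$, as $PS$ applied to an oscillatory integral transform of $a$. It then expands that transform by stationary phase. Only a polynomial bound on $PS$ is available there, so the remainder must be removed to high order by an inductive correction of the symbol.

We work instead with the distribution
$$\Lambda=E(x,b,b')\,dx\,T(db)\,T'(db')\quad\text{on }X\times B^2.$$
It is bounded uniformly in $h$. Up to $O(h)$, it depends only on the restriction of a test function to
$$Z=\{(go,gb_+,gb_-):g\in G\}\cong G/M.$$
We are therefore free to choose how to extend a function from $Z$. One extension gives $W$ up to $O(h)$. Another gives *exactly* a scalar multiple of $PS$. This use of the freedom of extension is the new step. It leaves no transform to expand or invert.

| Step in [HHS] | Replacement here |
|---|---|
| Polynomial bounds on boundary values, using Schur's lemma, the Casimir operator and Sobolev embedding on $\Gamma\backslash G$ (§3.3) | Averaging over $K$ and Cauchy–Schwarz (Lemma 1) |
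| Critical points on each Bruhat cell, and non-stationary phase to all orders (§5) | One integration by parts (Lemma 2) |
| Stationary phase for the symbol, and $L^2$-continuity of pseudodifferential operators (§6) | Fourier inversion (Lemma 3) |
| Expansion of the integral transform (§5.2), and inductive correction of the symbol (§7) | An exact identity (Lemma 4) and the leading term of one scalar integral (Lemma 5) |

Several ingredients have precedents. The $L^2$ bound (6) is standard; compare [HHS, Lemma 3.9] and [SV]. We prove it directly. Lemma 2 uses the classical principle that an amplitude vanishing on the critical set of a nondegenerate phase gains one order. The factorization of $E$ along $N$ underlies the exact formulas of [AZ1, HS]. Coordinates like those of Lemma 4, with a cutoff around $Z$, occur in the proofs of the rank-one pairing formulas [DFG, GHW], which compute $PS(1)$.

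## 3. Two estimates for $\Lambda$

From now on $\Omega$ is fixed, $0<h\le1$ and $\nu,\nu'\in\Omega$. Test functions may depend on all the data in Theorem B. The word "bounded" and the symbol $O(\cdot)$ are meant uniformly in those data.

For $F\in C_c^\infty(X\times B^2)$ define
$$\Lambda(F)=\int_X(T\otimes T')\big((FE)(x,\cdot,\cdot)\big)\,dx=(T\otimes T')\Big(\int_X(FE)(x,\cdot,\cdot)\,dx\Big). \tag{5}$$
The two expressions agree because the last integral converges in $C^\infty(B^2)$.

**Lemma 1.** *If $F$ is bounded in $C_c^\infty(X\times B^2)$, then $\Lambda(F)=O(1)$.*

*Proof.* For $u\in C^\infty(B)$ put $Uu(g)=T(\pi_\lambda(g)u)$. We claim that $Uu$ is left $\Gamma$-invariant and that
$$\|Uu\|_{L^2(\Gamma\backslash G)}\le\|u\|_{L^2(B)}. \tag{6}$$

We have $U1(g)=\varphi(go)$, and $U$ intertwines $\pi_\lambda$ with right translation. So $U$ maps $\mathcal V=\operatorname{span}\pi_\lambda(G)1$ into $L^2(\Gamma\backslash G)$. Since $\int_K\pi_\lambda(k)u\,dk$ is the constant $(u\mid1)$,
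$$\int_KUu(gk)\,dk=(u\mid1)\,\varphi(go).$$
Hence $(Uu\mid U1)=(u\mid1)$ for $u\in\mathcal V$. Replace $u$ by $\pi_\lambda(g)^{-1}u$ and use that both representations are unitary. This gives $(Uu\mid U\pi_\lambda(g)1)=(u\mid\pi_\lambda(g)1)$, so $U$ is isometric on $\mathcal V$.

A distribution that annihilates $\mathcal V$ has zero Poisson transform. By (F5) and Hahn–Banach, $\mathcal V$ is therefore dense in $C^\infty(B)$. Convergence of $u$ in $C^\infty(B)$ implies pointwise convergence of $Uu$, so the claim follows from Fatou's lemma. The same argument applies to $U'u(g)=T'(\pi_{\lambda'}(g)u)$.

Let $(u_j)$ be an orthonormal basis of $L^2(B)$ of Laplace eigenfunctions for a $K$-invariant metric, with eigenvalues $\sigma_j\ge0$. By Weyl's law, $\sum_j(1+\sigma_j)^{-D}<\infty$. For each $g\in G$ expand
$$F(go,gb,gb')=\sum_{j,l}F_{jl}(g)\,u_j(b)\,u_l(b')\qquad\text{in }C^\infty(B^2).$$
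The $F_{jl}$ vanish outside a fixed compact set $Q\subset G$. Applying the $D$-th power of one plus the Laplacian in each variable gives
$$|F_{jl}(g)|\le C(1+\sigma_j)^{-D}(1+\sigma_l)^{-D}.$$

By the formula in (F4),
$$(FE)(go,\cdot,\cdot)=\sum_{j,l}F_{jl}(g)\;\pi_\lambda(g)u_j\otimes\pi_{\lambda'}(g)u_l.$$
Apply $T\otimes T'$ and integrate over $G$:
$$|\Lambda(F)|\le C\sum_{j,l}(1+\sigma_j)^{-D}(1+\sigma_l)^{-D}\int_Q|Uu_j|\,|U'u_l|\,dg.$$
By Cauchy–Schwarz and (6), each integral is at most the finite number $\#(\Gamma\cap QQ^{-1})$. ∎

Now write
$$E=J\,e^{i(\psi-\psi')/h},$$
where
$$\psi=\nu\beta(x,b),\qquad\psi'=(w_0\nu')\beta(x,b'),\qquad J=e^{\rho\beta(x,b)+\rho\beta(x,b')}.$$
The covectors $\xi(x,b)=d_x\psi$ and $\xi'(x,b')=d_x\psi'$ satisfy
$$\xi(go,gb_+)=g\cdot\nu,\qquad\xi'(go,gb_-)=g\cdot\nu'. \tag{7}$$
Indeed, by (1) it suffices to check the first formula at $g=e$. There it follows from $\beta(nto,b_+)=\log t$ and $T_o(No)=\mathfrak a^\perp$. This argument works for any element of $\mathfrak a^*$. The second formula is the first with $gw_0$ and $w_0\nu'$ in place of $g$ and $\nu$.

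**Lemma 2.** *If $F$ is bounded in $C_c^\infty(X\times B^2)$ and vanishes on $Z$, then $\Lambda(F)=O(h)$.*

*Proof.* We first express $F$ as a function of $\xi$ and $\xi'$. Fix $\zeta\in C_c^\infty(\mathfrak a_+^*)$ equal to $1$ on $\Omega$. For $go=g'o=x$ and $\mu,\mu'\in\mathfrak a_+^*$, put
$$\widetilde F(x,g\cdot\mu,g'\cdot\mu')=\zeta(\mu)\,\zeta(\mu')\,F(x,gb_+,g'b_-).$$
Put $\widetilde F(x,\eta,\eta')=0$ for all other pairs $\eta,\eta'\in T_x^*X$. By (F3), $\widetilde F$ is well defined and bounded in $C_c^\infty(T^*X\oplus T^*X)$.

The function $\widetilde F$ vanishes when $\eta=\eta'$, because $g\cdot\mu=g'\cdot\mu'$ forces $gM=g'M$, and $F$ vanishes on $Z$. By (7) and the fundamental theorem of calculus,
$$F(x,b,b')=\widetilde F(x,\xi,\xi')=(\xi-\xi')(V),$$
where
$$V(x,b,b')=\int_0^1\partial_\eta\widetilde F\big(x,\xi'+s(\xi-\xi'),\xi'\big)\,ds\ \in T_xX.$$
Thus $V$ is a vector field on $X$ with parameters $b,b'$, and it is bounded in $C_c^\infty$.

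It follows that $FE=-ihJ\,V\big(e^{i(\psi-\psi')/h}\big)$. Integrating by parts in $x$ in the last expression of (5) gives
$$\Lambda(F)=ih\,\Lambda\big(J^{-1}\operatorname{div}_x(JV)\big).$$
This is $O(h)$ by Lemma 1. ∎

## 4. Two test functions

Let $a$ and $f$ range over bounded families, as in Theorem B. The first test function is
$$F^W_a(x,b,b')=\chi(x)\,a\big(x,\xi(x,b)\big).$$
It is bounded in $C_c^\infty(X\times B^2)$.

**Lemma 3.** $W(a)=\Lambda(F_a^W)+O(h)$.

*Proof.* Put $\hat a(x,v)=(2\pi)^{-\dim X}\int e^{-i\eta(v)}a(x,\eta)\,d\eta$. This function and all its derivatives decay rapidly in $v$. Replacing $v$ by $hv$ in (2) gives
$$\operatorname{Op}_h(a)u(x)=\int_{T_xX}\hat a(x,v)\,\chi_0(x,hv)\,u(\exp_xhv)\,dv.$$

By Taylor's formula, $\beta(\exp_xv,b)-\beta(x,b)=S(x,b,v)v$. Here the linear map $S(x,b,v):T_xX\to\mathfrak a$ is smooth in its arguments, and $S(x,b,0)=d_x\beta(x,b)$. Therefore $\operatorname{Op}_h(a)e_\lambda(\cdot,b)=a_h(\cdot,b)\,e_\lambda(\cdot,b)$, with
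$$a_h(x,b)=\int_{T_xX}\hat a(x,v)\,\chi_0(x,hv)\,e^{(i\nu+h\rho)(S(x,b,hv)v)}\,dv.$$
For fixed $h>0$ the $v$-integral has compact support, so it commutes with $T$. This gives
$$W(a)=\int_X\chi\,\operatorname{Op}_h(a)\varphi\;\overline{\varphi'}\,dx=\Lambda(\chi a_h).$$

The formula for $a_h$ also makes sense at $h=0$, where Fourier inversion gives $\chi a_0=F_a^W$. On the support of the integrand $hv$ is bounded. So, for $x\in\operatorname{supp}\chi$, the exponential is bounded, and each derivative in $(h,x,b)$ costs at most a power of $1+|v|$. The decay of $\hat a$ absorbs these powers.

Hence $\partial_h(\chi a_h)$ is bounded in $C_c^\infty$ for $0\le h\le1$, and so is $(\chi a_h-F_a^W)/h$. Now apply Lemma 1. ∎

For the second test function, consider the map
$$G\times N\to X\times B^{(2)},\qquad(g,n)\mapsto(gno,gb_+,gb_-).$$
By (F2), the last two components determine exactly the coset $gMA$. By (F1), $(t,n)\mapsto gtno$ is a diffeomorphism onto $X$. So the map is a surjective submersion, and its fibres are the sets $\{(gm,m^{-1}nm):m\in M\}$.

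Fix $\tau\in C_c^\infty(N)$ such that $\tau(e)=1$ and $\tau(\exp Y)$ depends only on $|Y|$. Then $\tau$ is invariant under conjugation by $M$. Consequently
$$F_f^{PS}(gno,gb_+,gb_-)=(\chi f)(gM)\,\tau(n)$$
defines a smooth function with compact support in $X\times B^{(2)}$. Extended by zero, it is bounded in $C_c^\infty(X\times B^2)$.

**Lemma 4.** *We have the exact identity*
$$\Lambda(F_f^{PS})=c\cdot PS(f),\qquad\text{where}\quad c=\int_N\tau(n)\,E(no,b_+,b_-)\,dn.$$

*Proof.* The group $A$ fixes $b_\pm$. So (1), applied to the element $gt$, gives
$$E(gtno,gb_+,gb_-)=E(gto,gb_+,gb_-)\,E(no,b_+,b_-).$$
Integrating in the coordinates $x=gtno$ of (F1), we obtain
$$\begin{aligned}\int_X(F_f^{PS}E)(x,gb_+,gb_-)\,dx&=\int_A(\chi f)(gtM)\,E(gto,gb_+,gb_-)\,dt\int_N\tau(n)\,E(no,b_+,b_-)\,dn\\&=c\,\mathcal R(\chi f)(gb_+,gb_-).\end{aligned}$$
Outside $B^{(2)}$ both sides vanish. Apply $T\otimes T'$ and use (5). ∎

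It remains to evaluate the number $c$, which involves neither $\Gamma$, nor $f$, nor the eigenfunctions.

**Lemma 5.** *If the support of $\tau$ is small enough, depending only on $G$ and $\Omega$, then*
$$c=\kappa(w_0\nu')\,(2\pi h)^{D/2}\,(1+O(h)).$$

*Proof.* Let $n=e^Y$, where $Y=\sum Y_\alpha\in\mathfrak n$ is decomposed into root spaces. Write $n\in e^{\bar Y}e^LK$ with $\bar Y\in\Theta\mathfrak n$ and $L\in\mathfrak a$. Both $\bar Y$ and $L$ are smooth in $Y$ and vanish at $Y=0$.

By (1), $\psi(no,b_+)=0$. Conjugation by $w_0$ exchanges $N$ and $\Theta N$, so (1) also gives $\beta(no,b_-)=w_0L$. Hence $\psi'(no,b_-)=\nu'(L)$, and
$$c=C_N\int_{\mathfrak n}p(Y)\,e^{-iq(Y)/h}\,dY,\qquad p(Y)=\tau(n)J(no,b_+,b_-),\quad q(Y)=\nu'(L).$$
Note that $p(0)=1$.

To find the Taylor expansion of $q$, compute $n\,\Theta(n)^{-1}$ in two ways:
$$e^Ye^{-\Theta Y}=e^{\bar Y}e^{2L}e^{-\Theta\bar Y}.$$
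The first-order terms give $\bar Y=-\Theta Y+O(|Y|^2)$ and $L=O(|Y|^2)$. The Campbell–Hausdorff formula then gives
$$Y-\Theta Y-\tfrac12[Y,\Theta Y]=\bar Y-\Theta\bar Y+2L+\tfrac12[Y,\Theta Y]+O(|Y|^3).$$
Pair this with the vector $H_{\nu'}\in\mathfrak a$ dual to $\nu'$, which is orthogonal to $\mathfrak n+\Theta\mathfrak n$. We get
$$q(Y)=-\tfrac12\big\langle[H_{\nu'},Y],\Theta Y\big\rangle+O(|Y|^3)=\tfrac12\sum_{\alpha\in\Sigma^+}\langle\nu',\alpha\rangle\,|Y_\alpha|^2+O(|Y|^3).$$

So $q''(0)$ is positive definite, with determinant $\prod_\alpha\langle\nu',\alpha\rangle^{m_\alpha}$. If $\operatorname{supp}\tau$ is small, then $|\nabla q(Y)|\ge\varepsilon|Y|$ near $\operatorname{supp}p$, with one $\varepsilon>0$ for all $\nu'\in\Omega$. Under these conditions the stationary phase formula [Hö, Theorem 7.7.5] states that
$$\int p\,e^{-iq/h}\,dY=(2\pi h)^{D/2}\,e^{-i\pi D/4}\,(\det q''(0))^{-1/2}\,\big(p(0)+O(h)\big),$$
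uniformly for $q$ in a bounded subset of $C^\infty$. This proves the lemma. ∎

## 5. Proof of the theorems

**Proof of Theorem B.** Fix $\tau$ as in Lemma 5. By Lemmas 4 and 1, $c\cdot PS(f)=O(1)$. By Lemma 5, $|c|$ is comparable to $h^{D/2}$ for small $h$. This proves (3).

Now take $f=a\circ\Phi_\nu$. By (7), both $F_a^W$ and $F_f^{PS}$ take the value $\chi(go)\,a(g\cdot\nu)$ at $(go,gb_+,gb_-)$. So they agree on $Z$. Lemmas 3, 2 and 4, in this order, give
$$W(a)=\Lambda(F_a^W)+O(h)=\Lambda(F_f^{PS})+O(h)=c\cdot PS(f)+O(h).$$
By Lemma 5 and (3), replacing $c$ by $\kappa(w_0\nu')(2\pi h)^{D/2}$ changes the right side by $O(h)$. This proves (4). ∎

**Proof of Theorem A.** Let $\Omega\subset\mathfrak a_+^*$ be a compact neighbourhood of $\{\theta,\theta'\}$, and fix $a\in C_c^\infty(T^*X_\Gamma)$. The difference $a\circ\Phi_{\nu_h}-a\circ\Phi_\theta$ is $|\nu_h-\theta|$ times a bounded family, and $\kappa(w_0\,\cdot)$ is smooth on $\mathfrak a_+^*$. So (3) and (4) give
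$$W_h(a)=\kappa(w_0\theta')\,(2\pi h)^{D/2}\,PS_h(a\circ\Phi_\theta)+O\big(h+|\nu_h-\theta|+|\nu_h'-\theta'|\big).$$
Let $h\to0$. ∎

**Remark 1.** The exponent in (3) is sharp. If $\varphi=\varphi'$, then $\Lambda(\chi)=1$, and $\chi$ agrees with $F_1^{PS}$ on $Z$. Hence $c\cdot PS(1)=1+O(h)$.

**Remark 2.** Compactness of $X_\Gamma$ was used only to choose $\chi$ and to know that eigenfunctions are bounded, so that (F5) applies. Theorem B therefore holds, with the same proof, for any torsion-free discrete $\Gamma$, bounded eigenfunctions of $L^2$-norm one, and compactly supported $a$ and $f$. One takes $\chi$ with $\sum_\gamma\chi(\gamma x)=1$ over the projections of their supports.
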